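\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{cornn}{Corollary}
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\ch}{{\rm ch}\,}
\newcommand{\rad}{{\rm rad}\,}
\newcommand{\soc}{{\rm soc}\,}
\newcommand{\sg}{\mathsf g}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}

\begin{document}

\title[Cap-curl diagrams beyond the hook length bound]{Cap-curl diagrams for the symplectic group beyond the hook length bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the symplectic group in odd characteristic $p$, we determine the Weyl factors of the tilting module $T(\lambda)$ and the composition factors of the Weyl module $\Delta(\lambda)$ whenever $\lambda$ and the weights in its Jantzen Sum Formula are $p$-cores. This removes the bound on hook lengths from theorems of Li and Tange, and gives new decomposition numbers for the Brauer algebra. Our weights form the largest set of $p$-cores closed under taking composition factors of Weyl modules, and we show that no multiplicity-free rule holds for all $p$-cores. We also prove the conjecture of Li and Tange on Ringel duality.
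\end{abstract}
\maketitle

\section{Introduction}
We study tilting modules and Weyl modules for $G=\Sp_{2m}$ in characteristic $p>2$, with an application to the Brauer algebra.

Riche and Williamson \cite{RW} expressed all tilting characters through $p$-Kazhdan--Lusztig polynomials. No closed form for these is known, so one looks for families of weights with an explicit answer. For the Brauer algebra $B_r(\delta)$ such an answer was found in characteristic $0$ by Martin \cite{Mar} and by Cox and De Visscher \cite{CdV}, and for $p>r$ by Shalile \cite{Sh}. Li and Tange \cite[Thms~6.1, 7.1]{LT} described the Weyl factors of $T(\lambda)$ and the composition factors of $\Delta(\lambda)$ by cap-curl diagrams when all hooks of $\lambda$ have length less than $p$. Tange \cite{T} constructed tilting and injective resolutions under the same hypothesis. The diagrams are those of the Hermitian symmetric pair $(D_N,A_{N-1})$, see \cite{LS}, whose antispherical $p$-Kazhdan--Lusztig polynomials do not depend on $p$ \cite{BDHN,Ba}.

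For fixed $p$ the hook condition allows only finitely many partitions. We call $\lambda$ \emph{separated} if it is a $p$-core and so is every weight occurring in its Jantzen Sum Formula. The weights of \cite{LT} are separated, but for every $p$ there are separated weights with arbitrarily long hooks. We compute both kinds of multiplicities for all separated weights. In place of the two sides of the wall in \cite{LT} there is one diagram for each positive multiple of $p/2$, and these diagrams contribute independently.

The separated weights form the largest set of $p$-cores which is closed under taking composition factors of Weyl modules. One might hope for a similar rule for all $p$-cores, the generality in which the reduced sum formula of \cite{LT} holds. This is false: we exhibit a $p$-core whose tilting module has a Weyl factor of multiplicity $2$. We give no formula for $p$-cores that are not separated.

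The reduced sum formula and the diagrams are taken from \cite{LT}. Our proofs use the sum formulas of Jantzen and of Andersen and Kulkarni \cite{AK} to decide which multiplicities are nonzero, and wall-crossing functors to bound them by $1$. These functors are built from powers of translation functors, in the manner of Scopes \cite{Sc}. For decomposition numbers we adapt the classical semisimplicity argument for a wall-crossed simple module, cf.\ \cite[II.C]{Jan}. Our proof of the conjecture in \cite[Rem~7.1]{LT} is modelled on Ringel self-duality of category $\mc O$ via shuffling functors \cite{MS,CM}.

Section~\ref{s.prelim} fixes notation. In Section~\ref{s.JSF} we classify the separated weights. Section~\ref{s.arrow} contains the diagram combinatorics and Section~\ref{s.trans} the functors. The main results are Theorem~\ref{thm.tilt} on tilting modules, which is followed by the Brauer algebra and the counterexample, Theorem~\ref{thm.dec} on decomposition numbers, and Theorem~\ref{thm.ringel} on Ringel duality.

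\section{Preliminaries}\label{s.prelim}
The ground field $k$ is algebraically closed, modules are finite dimensional, and $V$ is the natural $G$-module. Weights are dominant unless stated otherwise, so they are partitions with at most $m$ parts. We call $|\lambda|$ the \emph{size} of $\lambda$, and put $\rho=(m,\ldots,1)$. The symbols $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$, $T(\lambda)$, $\chi(\lambda)$ have their usual meaning \cite{Jan}. If $\mu\le\lambda$, then $\mu_1+\cdots+\mu_i\le\lambda_1+\cdots+\lambda_i$ for all $i$. Simple modules are self-dual. If $\Ext^1_G(L(\lambda),L(\mu))\ne0$, then $\lambda\ne\mu$ and one of the two simples occurs in the Weyl module of the other \cite[II.2.12--14]{Jan}.

A set $\Lambda$ of weights is \emph{closed} if $\nu\in\Lambda$ and $[\Delta(\nu):L(\mu)]\ne0$ imply $\mu\in\Lambda$. We write $\mc C_\Lambda$ for the category of modules whose composition factors have highest weights in $\Lambda$.

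Write the Jantzen Sum Formula \cite[II.8.19]{Jan} as $\sum_{i>0}\ch\Delta(\lambda)^i=\sum_{\mu<\lambda}J(\lambda,\mu)\chi(\mu)$. For $\mu\ne\lambda$ we have
\begin{align}
[\Delta(\lambda):L(\mu)]\ne0&\iff\textstyle\sum_\nu J(\lambda,\nu)\,[\Delta(\nu):L(\mu)]\ne0,\label{eq.J}\\
(T(\lambda):\nabla(\mu))\ne0&\iff\textstyle\sum_\nu(T(\lambda):\nabla(\nu))\,J(\nu,\mu)\ne0.\label{eq.AK}
\end{align}
The first holds because $\Delta(\lambda)^1=\rad\Delta(\lambda)$. By \cite[Thm~5.2, Cor~4.8, Prop~4.9]{AK}, valid for all $p$, the sum in \eqref{eq.AK} equals $\sum_{i>0}\dim F^i$ for Andersen's filtration $F^i$ of $\Hom_G(\Delta(\mu),T(\lambda))$. Here $F^1=F^0$, since $T(\mu)$ is not a summand of $T(\lambda)$. This gives \eqref{eq.AK}.

The entries of $\lambda+\rho$ are the \emph{beads} of $\lambda$, and the other positive integers are \emph{holes}. So $\lambda$ is a $p$-core if and only if $z-p$ is a bead for every bead $z>p$. Put $c_n=np/2$. For $1\le j\le(p-1)/2$, \emph{node $j$} is the set of positive integers congruent to $\pm j$ mod $p$. The positive multiples of $p$ form \emph{node $0$}; the word ``node'' excludes node $0$ unless we say otherwise. A node has one element between $c_{h-1}$ and $c_h$, called its \emph{row $h$}. The reflection $z\mapsto np-z$ in $c_n$ exchanges the rows $h$ and $2n+1-h$. The \emph{state} of a node is the set of its rows that are beads, and its \emph{level} is the number of these.

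The distance of a node from $c_n$ is that of its rows $n$ and $n+1$. Ordering the nodes by distance from $c_n$ and from $c_{n\pm1}$ gives opposite orders. The nearest node is node $1$ if $n$ is even and the last node if $n$ is odd.

\section{The reduced Jantzen Sum Formula}\label{s.JSF}
Let $n\ge1$. An \emph{$n$-arrow} is a bead $z$ such that $np-z$ is a hole or $z=c_n$. It is a $\vee$ if $z>c_n$ and a $\wedge$ if $z<c_n$. Number the $n$-arrows by increasing distance from $c_n$. If $a<b$ and arrow $b$ is a $\vee$, the \emph{$n$-move} $(a,b)$ reflects the arrows $a$ and $b$ in $c_n$. A move lowers the size. We write $\mu\preceq\lambda$ if $\mu$ arises from $\lambda$ by a sequence of moves, and $v_p$ for the $p$-adic valuation.

\begin{lem}\label{lem.JSF}
Let $\lambda$ be a $p$-core. Then $J(\lambda,\mu)=(-1)^{b-a-1}v_p(np)$ if $\mu$ arises from $\lambda$ by the $n$-move $(a,b)$, and $J(\lambda,\mu)=0$ if $\mu$ arises by no move.
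\end{lem}
\begin{proof}
By \cite[Lemmas~3.1--3.3]{LT}, the sum formula of a $p$-core reduces to the following terms, which give distinct weights. Two entries $z,z'$ of $\lambda+\rho$ with $z+z'>np$ are replaced by $np-z',np-z$, the new vector has distinct positive entries, and the coefficient is $v_p(np)$. These are the $n$-moves. When arrow $a$ is reflected it jumps over $a-1$ arrows and some mirror pairs of beads. So sorting produces the sign $-(-1)^{a-1}(-1)^{b-1}$.
\end{proof}

Thus a $p$-core is separated if and only if every move turns it into a $p$-core. Moves produce subpartitions, so this holds when all hooks have length less than $p$.

In a $p$-core every state has the form $[1,t]\cup\{t+2,t+4,\ldots,t+2e\}$. For $e=0,1,2$ and level $n$ these states are
$$\sg_n=[1,n],\qquad \sx_n=[1,n-1]\cup\{n+1\},\qquad \sy_n=[1,n-2]\cup\{n,n+2\}.$$
A node in state $\sx_n$ or $\sy_n$ is \emph{excited}. Its \emph{span} is the interval from its smallest hole to its largest bead, which is symmetric about $c_n$. The \emph{window} $I_n$ is the largest span of an excited node of level $n$, and is empty if there is no such node.

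\begin{prop}\label{prop.sep}
A $p$-core $\lambda$ is separated if and only if the following hold.
\begin{enumerate}[{\rm(S1)}]
\item Every state is of the form $\sg_n$, $\sx_n$ or $\sy_n$.
\item Excited nodes of different levels have disjoint spans.
\item If a node $A$ has state $\sy_n$, then $c_{n-1}$ is not a bead, and every node of level $n-1$, $n$ or $n+1$ which is further from $c_n$ than $A$ has state $\sg_n$.
\end{enumerate}
In that case every $n$-move takes place in $I_n$, changes only nodes of level $n$, and gives a separated weight whose windows are contained in those of $\lambda$.
\end{prop}
\begin{proof}
Let $\lambda$ be separated. Suppose an $l$-move reflects exactly one bead of some node. Since the result is a $p$-core, the last bead in the odd rows goes to the first hole in the even rows, or vice versa. These two rows add up to $2n+1$, where $n$ is the level. Hence
\begin{equation}\label{eq.one}
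\text{an $l$-move reflecting exactly one bead of a node forces that node to have level $l$.}
\end{equation}

(S1). If $e\ge3$, reflect the rows $t+2$ and $t+6$ in $c_{t+3}$. The new state contains $t+5$ but not $t+3$, so the result is not a $p$-core.

(S2). Suppose the spans of $A$ and $A'$ meet, where the levels are $n<n'$. Then the smallest hole $h$ of $A'$ is less than the largest bead $z$ of $A$, and $z$ is an $n$-arrow $\vee$. If $h>c_n$, then $np-h$ is an $n$-arrow nearer to $c_n$ than $z$. If $h<c_n$, then $A'$ has state $\sy_{n+1}$ and $np-h$ is an $n$-arrow $\vee$. In both cases $z$ and $np-h$ form an $n$-move, against \eqref{eq.one}.

(S3). The rows $n$ and $n+2$ of $A$ are arrows $\vee$ for $c_{n-1}$ and $c_{n+1}$ respectively. A bead $c_{n-1}$ would therefore contradict \eqref{eq.one}. By (S2), a node $A'$ violating (S3) has state $\sg_{n\pm1}$, $\sx_n$ or $\sy_n$. In each case it has an $l$-arrow in row $l$ or $l+1$, for some $l=n\pm1$. As $A'$ is nearer to $c_l$ than $A$, this again contradicts \eqref{eq.one}.

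Conversely, assume (S1)--(S3), and consider an $l$-move with outer arrow $z$ and inner arrow $z'$. Then $z$ lies on an excited node $A$, of level $n$ say. Either $l=n$, or $A$ has state $\sy_n$ and $l=n\pm1$. The interval $[lp-z,z]$ lies in the span of $A$ and contains $z'$ and $lp-z'$. So by (S2), if $z'$ lies on an excited node, that node has level $n$.

Suppose $l=n\pm1$. Then $z'=c_l$, or $z'$ lies in row $l$ or $l+1$ of a node further from $c_n$ than $A$. Such a node has state $\sg_l$ or is excited of level $n$. All of this is excluded by (S3). So $l=n$, and $z'$ has distance less than $p$ from $c_n$. If $z'$ is neither $c_n$ nor on a node of level $n$, then it is $c_{n-1}$ or row $n-1$ of a node in state $\sg_{n\pm1}$. Then $A$ has state $\sy_n$, and (S3) is violated.

Let $A_1,\ldots,A_u$ be the nodes of level $n$ in order of distance from $c_n$, and let $A_r$ be the last excited one. Any other $n$-arrow in $I_n$ forms a move with the largest bead of $A_r$. So the $n$-arrows in $I_n$ are $c_n$, if it is a bead, followed by:
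\begin{itemize}
\item if $A_r$ has state $\sx_n$, one arrow in the rows $n,n+1$ of each of $A_1,\ldots,A_r$;
\item if $A_r$ has state $\sy_n$, one arrow in the rows $n,n+1$ of each of $A_1,\ldots,A_u$, and then one in the rows $n-1,n+2$ of each of $A_u,\ldots,A_r$.
\end{itemize}
In the second case, the last arrow is the only $\vee$ from the first arrow of $A_r$ onwards. A move cannot increase the number of $\vee$'s in a final segment. So after any $n$-moves $A_1,\ldots,A_{r-1}$ have state $\sg_n$ or $\sx_n$, and among $A_r,\ldots,A_u$ all but at most one have state $\sg_n$, the exception having state $\sx_n$ or $\sy_n$. In both cases levels and node $0$ are unchanged, and the new spans lie in $I_n$. Hence a move gives a $p$-core satisfying (S1)--(S3).
\end{proof}

\begin{cornn}
If $\lambda$ is separated, then $\{\nu\mid\nu\preceq\lambda\}$ is closed and consists of separated weights. Every closed set of $p$-cores consists of separated weights.
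\end{cornn}
\begin{proof}
The first assertion follows from Proposition~\ref{prop.sep}, Lemma~\ref{lem.JSF} and \eqref{eq.J} by induction on the size. If $\Lambda$ is closed, the $\ch L(\nu)$ and the $\chi(\nu)$ with $\nu\in\Lambda$ have the same span. So $\lambda\in\Lambda$ and $J(\lambda,\mu)\ne0$ imply $\mu\in\Lambda$.
\end{proof}

\section{Arrow diagrams}\label{s.arrow}
A \emph{word} is a finite sequence of letters $\wedge,\vee$. Its \emph{cap-curl diagram} is formed as follows. Repeatedly join a $\wedge$ to a later $\vee$ by a \emph{cap}, provided all letters between them already lie on caps. The remaining letters read $\vee\cdots\vee\wedge\cdots\wedge$. Join the first of these $\vee$'s to the second by a \emph{curl}, the third to the fourth, and so on. Caps and curls are \emph{arcs}, and the letters left over are \emph{rays}. The letters under an arc are joined among themselves by caps, so its ends have positions of opposite parity. To the right of a ray there are only caps and rays $\wedge$. Up to the direction of reading and the names of the letters, these are the diagrams on either side of the wall in \cite{LT}.

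Let $\sigma_a$ reverse letter $a$, and let $\dagger$ reverse all letters. The \emph{codiagram} of $w$ consists of the arcs of $w^\dagger$, drawn on $w$. The right end of each of its arcs is a $\wedge$. In the free abelian group on the words put
$$t_w=\prod_{\text{arcs }(a,b)\text{ of }w}(1+\sigma_a\sigma_b)\,w,\qquad q_w=(t_{w^\dagger})^\dagger.$$
Let $\deg(v,w)$ be half the number of positions in which $v$ and $w$ differ. Moves and $\preceq$ are defined for words as before. Put $\mc J=\sum_{a<b}(-1)^{b-a-1}\sigma_a\phi_b$, where $\phi_b$ reverses letter $b$ if it is $\vee$ and kills the word otherwise.

For $i\ge1$, let $w^+,w^-$ denote two words which have $\wedge\vee$ and $\vee\wedge$ respectively in the positions $i,i+1$, and agree elsewhere. For $i=0$ they start with $\vee\vee$ and $\wedge\wedge$ respectively, and agree elsewhere. We call $i$ a \emph{descent} of $w^+$. A word that admits a move has a descent. Define $\theta_iw^\pm=w^++w^-$, and $\theta_iw=0$ for the other words. Then $\theta_0=\sigma_1\theta_1\sigma_1$, and $\theta_i$ commutes with $\dagger$. Parts (i) and (ii) of the next lemma are standard, cf.\ \cite{LS}.

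\begin{lem}\label{lem.words}
\begin{enumerate}[{\rm(i)}]
\item $\sigma_1t_w=t_{\sigma_1w}$.
\item $\theta_it_{w^-}=t_{w^+}$ and $\theta_it_{w^+}=2t_{w^+}$. For any other $w$, $\theta_it_w$ is $0$ or of the form $t_{v^+}$.
\item $\mc Jt_w=\sum\deg(v,w)\,v$, the sum over the words $v$ occurring in $t_w$.
\item If $i$ is a descent of $w$, then the span of the words $\preceq w$ is stable under $\theta_i$, and for $i\le1$ also under $\theta_0+\theta_1$. No word lies strictly between $w^-$ and $w^+$.
\end{enumerate}
\end{lem}
\begin{proof}
(i). Reversing the first letter does not change which pairs of positions are joined.

(ii). By (i) we may take $i\ge1$. If $(i,i+1)$ is a cap we get $2t_w$. If it is a curl, or both letters are rays $\wedge$, we get $0$. In the other cases define $v$ as follows. If the two letters are $\vee\wedge$, interchange them. If they are $\wedge\wedge$, then $i+1$ is the left end of a cap; reverse its ends. If they are $\vee\vee$, then $i$ is the right end of an arc; reverse its ends. In each case the arcs of $v$ are: the cap $(i,i+1)$, the arcs of $w$ avoiding $i$ and $i+1$, and an arc joining the partners of $i$ and $i+1$ in $w$ if both exist. Expanding the product gives $\theta_it_w=t_v$.

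(iii). For an arc $(a,a')$ we have $\sigma_at_w=\sigma_{a'}t_w$. So for fixed $b$ the contributions of an arc lying entirely to the left of $b$ cancel. Apart from the pairs $(a,b)$ which are arcs, this leaves the pairs in which $a$ is a ray, or $a$ is the left end of an arc passing over $b$. For such a fixed $a$, the position $b$ runs over a union of caps and rays $\wedge$. The rays contribute $0$. The ends $b,b'$ of a cap cancel, because $\phi_bt_w=\phi_{b'}t_w$. Finally, for an arc $(a,b)$, the element $\sigma_a\phi_bt_w$ is the sum of the terms of $t_w$ in which this arc is reversed.

(iv). Let $\pi$ be the interchange of the letters $i,i+1$ if $i\ge1$, and the conjugate by $\sigma_1$ of the interchange of the letters $1,2$ if $i=0$. For $\theta_0+\theta_1$ take $\pi=\sigma_1\sigma_2$. If $v\to v'$ is a move, then either $\pi v\to\pi v'$ is a move or $v'=\pi v$. So the set of $v\preceq w$ with $\pi v\preceq w$ contains $w$ and is closed under moves. For the last assertion, sum $a-1$ over the positions $a$ of the $\vee$'s. Every move lowers this sum, and $w^+\to w^-$ lowers it by $1$.
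\end{proof}

Now let $\lambda$ be separated. Let $w_n(\lambda)$ be the word formed by the $n$-arrows in $I_n$, in order of distance from $c_n$, where a bead $c_n$ is recorded as $\wedge$. By Proposition~\ref{prop.sep} the windows are disjoint, and the moves on the weights $\nu\preceq\lambda$ are exactly the moves on these words. A move may reverse the letter of $c_n$, although this bead stays where it is. That letter is determined by the others, since moves preserve the parity of the number of $\vee$'s. We thus identify $\nu$, and also $\chi(\nu)$, with a tuple of words $(w_n(\nu))_n$, read in the windows of $\lambda$. Define $t_\nu$ and $q_\nu$ as tensor products over $n$.

The arcs of an initial segment of a word are the arcs of the whole word that lie in this segment. By this and Lemma~\ref{lem.words}(i), neither $t_\nu$ nor the coefficient of $\nu$ in $q_\mu$, for $\mu\preceq\nu$, changes if we use the windows of $\nu$ instead of those of $\lambda$. Let $\mc J_n$ be $\mc J$ acting on the $n$-th word. Lemma~\ref{lem.JSF} becomes
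\begin{equation}\label{eq.words}
\sum_\mu J(\nu,\mu)\chi(\mu)=\sum_nv_p(np)\,\mc J_n\nu\qquad(\nu\preceq\lambda).
\end{equation}
For $\mu\preceq\lambda$ put $D(\lambda,\mu)=\sum_nv_p(np)\deg(w_n(\lambda),w_n(\mu))$. This is positive if $\mu\ne\lambda$.

A descent of $w_n(\lambda)$ is \emph{exceptional} if it involves row $n+2$ of a node in state $\sy_n$, which is then the last letter. Otherwise it is \emph{ordinary}.

\begin{exa}
Let $p=5$, $m=8$ and $\lambda=(4,3,1^3)$, which has a hook of length $8$. The beads are $1,2,3,5,6,7,10,12$, so the nodes $1$ and $2$ have states $\sx_2$ and $\sx_4$. We get $I_2=[4,6]$, $I_4=[8,12]$ and $w_2(\lambda)=w_4(\lambda)=\wedge\vee$. The terms of $t_\lambda$ are $\lambda$, $(4,3,1)$, $(2,1^4)$ and $(2,1^2)$.

For any $p$, give the nodes states $\sx_n$ with arbitrary distinct even $n$, and fill node $0$ up to the largest of these $c_n$. The resulting weight is separated and has $(p-1)/2$ windows, each containing a cap. Its hooks can be made arbitrarily long.
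\end{exa}

\section{Translation functors}\label{s.trans}
The number of beads on each node, node $0$ included, is constant on a linkage class. By Brauer's formula, $\chi(\nu)\,\ch V$ is obtained by moving one bead of $\nu$ to an adjacent hole in all possible ways. So $-\otimes V$ is a direct sum of functors $E_j,F_j$ $(0\le j\le(p-3)/2)$ and $B$. On Weyl characters, $E_j$ moves a bead from node $j$ to node $j+1$, $F_j$ does the reverse, and $B$ moves a bead within the last node. These functors are exact, commute with duality, and preserve Weyl and good filtrations. The functors $E_j$ and $F_j$ are biadjoint, and $B$ is self-adjoint. We write $\Phi^*$ for the adjoint of a composite $\Phi$. We need four computations with characters.

\smallskip
(T1) Let $j\ge1$, and let the nodes $j,j+1$ have states $S\supseteq S'$ with $|S\setminus S'|=d$. Then $E_j^d$ interchanges the two states and multiplies by $d!$, and $F_j^d$ interchanges them back with the same factor. So we can \emph{transport} a node past nodes whose states are comparable with its own. The functor used depends only on the levels.

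(T2) Let the nodes $j,j+1\ge1$ have the same level. If their states are equal, then $E_j\chi(\nu)=0$. If they differ in one bead, then $F_jE_j\chi(\nu)=\chi(\nu)+\chi(\nu')$, where $\nu'$ has the two states interchanged.

(T3) $B$ moves beads between the rows $2h-1$ and $2h$ of the last node. For odd $n$ it interchanges $\sg_n$ and $\sx_n$. For even $n$, $B^2$ kills $\sg_n$ and sends each of $\sx_n,\sy_n$ to twice their sum.

(T4) Consider the triples $(hp-1,hp,hp+1)$, $h\ge1$. Let the beads of node $0$ be $p,2p,\ldots,bp$. Suppose node $1$ has two beads in each of the first $f$ triples, one in each of the next $d$, and none in the later ones. Let $\kappa_1,\ldots,\kappa_d$ reflect these $d$ single beads within their triples. Then
\begin{align*}
E_0^eF_0^e\chi(\nu)&=(e!)^2\,2^{f-b}\textstyle\prod_i(1+\kappa_i)\chi(\nu)&&\text{if $b\le f$ and $e=f-b+d$},\\
F_0^eE_0^e\chi(\nu)&=(e!)^2\,2^{e-1}(1+\kappa_1)\chi(\nu)&&\text{if $b>f$, $d=1$ and $e=b-f$}.
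\end{align*}
Indeed, the first functor can act in exactly $e$ triples, once in each, and then the same holds for the second. For even $n$ this applies to $\sg_n$ and $\sx_n$, with $f=n/2-1$ and $d=1$. For odd $n$ it applies to $\sx_n$ and $\sy_n$, with $f=(n-3)/2$ and $d=2$. If here $b\le f$, then the same functor kills $\sg_n$, for which only $e-1$ triples are available.

\begin{prop}\label{prop.wall}
Let $\lambda$ be separated and $\Lambda=\{\nu\mid\nu\preceq\lambda\}$. Let $i$ be a descent of $w_n(\lambda)$, so that $\lambda=\lambda^+$, and put $\epsilon=|\lambda|-|\lambda^-|$. There are an integer $\gamma\ge1$ and an exact functor $\Theta$ from $\mc C_\Lambda$ to $G$-modules, preserving Weyl and good filtrations, such that
$$\Theta\chi(\nu)=\gamma\,(\theta_i\nu+\xi(\nu))\qquad(\nu\in\Lambda),$$
where $\xi(\nu)$ is a sum of Weyl characters and the following hold.
\begin{enumerate}[{\rm(i)}]
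\item All terms of $\Theta\chi(\nu)$ have size at most $|\nu|+\epsilon$. No term of $\xi(\nu)$ is a weight $\eta^\pm\in\Lambda$. Each term of $\xi(\nu^\pm)$ arises from $\nu^+$ by lowering a bead within $I_n$.
\item If the descent is ordinary, then $\Theta$ is a self-adjoint endofunctor of $\mc C_\Lambda$ commuting with duality, and it acts on characters as $\gamma\theta$. Here $\theta=\theta_0+\theta_1$ if $c_n$ is a bead and $i=1$, and $\theta=\theta_i$ otherwise.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\nu\in\Lambda$ and let $A$ be a node of level different from $n$. If row $n+1$ of $A$ lies in $I_n$, then its state contains $[1,n+1]$ or is contained in $[1,n-1]$. If row $n+2$ lies in $I_n$, then its state contains $[1,n+2]$ or is contained in $[1,n-2]$. For excited $A$ this holds because its span lies in another window. Otherwise it is clear, using (S3) for the second assertion. Hence the transports $\Phi$ below are possible for all $\nu\in\Lambda$ at once. We form $\Phi^*\Psi\Phi$, with $\Psi$ taken from (T2)--(T4). The nodes $A_1,\ldots,A_u$ and $A_r$ are as in the proof of Proposition~\ref{prop.sep}.

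(a) \emph{$i\ge1$ and the two letters lie on different nodes of level $n$.} Transport one next to the other and use (T2). For an ordinary descent both states are $\sg_n$ or $\sx_n$, and we get $\gamma\theta_i$. For an exceptional descent the nodes are $A_r,A_{r+1}$, and at most one is excited in $\nu$. We get $\gamma\theta_i\nu$ unless one of them has state $\sx_n$. In that case $\theta_i\nu=0$, and $\xi(\nu)$ is the sum of $\nu$ and the weight with the two states interchanged. The sizes of these two weights differ by $\epsilon$.

(b) \emph{$i=1$ and the first letter is the bead $c_n$.} Transport $A_1$ to node $1$ and use (T4). We get $\gamma(1+\sigma_1\sigma_2)=\gamma(\theta_0+\theta_1)$.

(c) \emph{$i=0$.} Then $c_n$ is not a bead, and $A_1,A_2$ have state $\sx_n$ in $\lambda$. By Proposition~\ref{prop.sep}, $\sigma_1\lambda$ is separated, with the same windows. The weights below it form $\Lambda'=\sigma_1\Lambda$, which is disjoint from $\Lambda$ by parity. Both sets are closed, so $\mc C_{\Lambda\cup\Lambda'}=\mc C_\Lambda\oplus\mc C_{\Lambda'}$. Transport $A_1$ to the node nearest to $c_n$ and use (T3) or (T4). This gives a self-adjoint endofunctor of $\mc C_{\Lambda\cup\Lambda'}$ acting as a multiple of $\sigma_1$ or of $1+\sigma_1$. Its component $K:\mc C_\Lambda\to\mc C_{\Lambda'}$ acts as a multiple of $\sigma_1$. Take $\Theta=K^*\Theta'K$, where $\Theta'$ is the functor (a) for the descent $1$ of $\sigma_1\lambda$.

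(d) \emph{Both letters lie on one node.} This node is $A_r=A_u$, and it has state $\sy_n$ in $\lambda$. Transport it to the node furthest from $c_n$. For even $n$, (T3) gives $\gamma\theta_i$. For odd $n$ use (T4), where $b\le f$ by (S3). Then $\xi(\nu)=0$ if $A_r$ has state $\sg_n$. Otherwise $\xi(\nu)$ consists of the two weights $\kappa_1\nu^+$ and $\kappa_2\nu^+$, which are not $p$-cores.

Assertion (i) can be read off in each case. For an ordinary descent $\Theta$ preserves $\mc C_\Lambda$ by Lemma~\ref{lem.words}(iv), and (ii) follows.
\end{proof}

\section{Weyl filtration multiplicities in tilting modules}\label{s.tilt}
\begin{thm}\label{thm.tilt}
Let $\lambda$ be separated. Then $\ch T(\lambda)=t_\lambda$. That is, $(T(\lambda):\nabla(\mu))=(T(\lambda):\Delta(\mu))$ equals $1$ if $\mu$ arises from $\lambda$ by reversing the ends of some arcs in the cap-curl diagrams of the words $w_n(\lambda)$, and equals $0$ otherwise.
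\end{thm}
\begin{proof}
We use induction on $|\lambda|$. First we show that every term of $t_\lambda$ has multiplicity at most $1$ in $T(\lambda)$. This is clear if $\lambda$ has no descent, since then $t_\lambda=\chi(\lambda)$. Otherwise choose a descent $i$ and take $\Theta$ from Proposition~\ref{prop.wall}. By induction and Lemma~\ref{lem.words}(ii), the tilting module $\Theta T(\lambda^-)$ has character $\gamma(t_\lambda+\xi)$, where $\xi$ is a sum of terms of various $\xi(\nu)$. All terms of $t_\lambda$ have the form $\eta^\pm$, so none of them occurs in $\xi$. By Proposition~\ref{prop.wall}(i), $\lambda$ is the only term of largest size. Hence $T(\lambda)^{\oplus\gamma}$ is a summand of $\Theta T(\lambda^-)$, and the bound follows.

Now let $\mu\ne\lambda$, and assume that the multiplicities of all $\nu>\mu$ are as stated. By \eqref{eq.words} and Lemma~\ref{lem.words}(iii), the sum in \eqref{eq.AK} equals $D(\lambda,\mu)>0$ if $\mu$ occurs in $t_\lambda$, and $0$ otherwise. So $\nabla(\mu)$ occurs in $T(\lambda)$ exactly when $\mu$ occurs in $t_\lambda$. Together with the bound, this proves the theorem by descending induction on $\mu$.
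\end{proof}

Let $\delta\in\mathbb F_p$. Denote the cell modules and simple modules of $B_r(\delta)$ by $\mc S(\cdot)$ and $\mc D(\cdot)$, as in \cite{LT}, and transposition by ${}^T$.

\begin{cornn}
Choose $m\ge r$ with $-2m=\delta$ in $\mathbb F_p$. Let $\lambda,\mu$ be partitions with $r-|\lambda|$ and $r-|\mu|$ even and nonnegative, and with $\lambda\ne\emptyset$ if $r$ is even and $\delta=0$. If $\lambda$ is separated, then $[\mc S(\mu^T):\mc D(\lambda^T)]$ is the coefficient of $\mu$ in $t_\lambda$.
\end{cornn}
\begin{proof}
The identity $[\mc S(\mu^T):\mc D(\lambda^T)]=(T(\lambda):\Delta(\mu))$ is derived from \cite[Prop~2.1]{DT} in the proof of the corollary to \cite[Thm~6.1]{LT}. That derivation uses the hook condition only to know that $\lambda$ is a $p$-core.
\end{proof}

No rule with values $0$ and $1$ can cover all $p$-cores:

\begin{prop}\label{prop.two}
Let $p\ge7$ and $m=6$, and let
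$$\lambda+\rho=(2p-1,p+3,p-1,p-2,3,2),\qquad\mu+\rho=(2p-2,p+2,p-1,p-3,3,1).$$
Then $\lambda$ is a $p$-core and $(T(\lambda):\nabla(\mu))=2$.
\end{prop}
\begin{proof}
We denote weights and their Weyl characters by the states of the nodes $1,2,3$. So $\lambda=(24,12,13)$, a $p$-core, and $\mu=(12,34,12)$. By Theorem~\ref{thm.tilt}, $u'=(124,123,\emptyset)+(123,124,\emptyset)$ and $u''=(1234,\emptyset,12)$ are characters of indecomposable tilting modules. Put $[h]=(1234\setminus h,h,12)$ and
\begin{align*}
t'=\tfrac12E_2^2u'&=(124,2,13)+(124,1,23)+(123,2,14)+(123,1,24)+[3]+[4],\\
t''=E_1u''&=[1]+[2]+[3]+[4].
\end{align*}
After the shift by $\rho$, the linkage classes of $u'$ and $u''$ meet the closed fundamental alcove in $(p-2,2,2,1,1,1)$ and $(p-3,3,1,1,1,1)$. Both points lie in the closure of the facet of $(p-3,3,2,1,1,1)$, and translating $u'$ and $u''$ to this point gives $t'$ and $t''$. Translation from the closure of a facet into the facet preserves indecomposability of tilting modules \cite[II.E.11]{Jan}. So $t'$ and $t''$ are characters of indecomposable tilting modules.

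The only term of largest size in $E_1t'$ is $\lambda$, so $T(\lambda)$ is a summand of the tilting module with this character. We have $F_1E_1t'=E_1F_1t'+2t'=2t''+2t'$. Therefore $F_1\ch T(\lambda)=at'+bt''$ with $0\le a,b\le2$.

Put $\lambda^-=(12,24,13)$. Besides $\lambda$ and $\lambda^-$, the only term of $E_1t'$ of size at least $|\lambda^-|$ is the $p$-core $(24,13,12)$, of size $|\lambda^-|$. As $\lambda^-$ arises from $\lambda$ by a move, Lemma~\ref{lem.JSF} and \eqref{eq.AK} show that it occurs in $T(\lambda)$. The term $(124,2,13)$ occurs in both $F_1\lambda$ and $F_1\lambda^-$, so $a=2$.

Let $x_S$ be the multiplicity of $(1234\setminus S,S,12)$ in $T(\lambda)$, for $|S|=2$. The coefficient of $[h]$ in $F_1\ch T(\lambda)$ is $\sum_{S\ni h}x_S$. Add the coefficients of $[3]$ and $[4]$, and subtract those of $[1]$ and $[2]$. This gives $2x_{34}-2x_{12}=2a=4$. Since $\mu$ has coefficient $2$ in $E_1t'$, we get $x_{34}=2$.
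\end{proof}

\section{Decomposition numbers}\label{s.dec}
For $\lambda$ separated and $\mu\preceq\nu\preceq\lambda$, let $d(\nu,\mu)$ be the coefficient of $\nu$ in $q_\mu$. So it is $1$ if $\nu$ arises from $\mu$ by reversing the ends of some arcs in the codiagrams of the words $w_n(\mu)$, and $0$ otherwise. Put $d(\nu,\mu)=0$ if $\mu\not\preceq\nu$.

\begin{thm}\label{thm.dec}
Let $\lambda$ be separated. Then $[\Delta(\lambda):L(\mu)]=[\nabla(\lambda):L(\mu)]=d(\lambda,\mu)$ for all $\mu$. If $d(\lambda,\mu)=1$, then $L(\mu)$ lies in layer $D(\lambda,\mu)$ of the Jantzen filtration of $\Delta(\lambda)$.
\end{thm}
\begin{proof}
We use induction on $|\lambda|$. Put $\Lambda=\{\nu\mid\nu\preceq\lambda\}$, a closed set, and define characters $\ell_\mu$ by $\chi(\nu)=\sum_\mu d(\nu,\mu)\ell_\mu$ for $\nu\in\Lambda$. By induction $\ell_\mu=\ch L(\mu)$ for $\mu\prec\lambda$. The transpose of $\mc J$ is $\dagger\mc J\dagger$. So \eqref{eq.words} and Lemma~\ref{lem.words}(iii) show that the sum in \eqref{eq.J} equals $d(\lambda,\mu)D(\lambda,\mu)$. The second assertion therefore follows from the first. Moreover, for $\mu\prec\lambda$,
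\begin{equation}\label{eq.a}
a_\mu:=[\Delta(\lambda):L(\mu)]-d(\lambda,\mu)\ge0,\qquad\text{and $a_\mu=0$ unless $d(\lambda,\mu)=1$.}
\end{equation}
We have $\ell_\lambda=\ch L(\lambda)+\sum a_\mu\ch L(\mu)$, and must show that all $a_\mu$ vanish.

\smallskip
\emph{Case 1: $\lambda$ has an ordinary descent.} Take $\Theta$, $\gamma$ and $\theta$ from Proposition~\ref{prop.wall}(ii). Call $\mu$ \emph{low} if $\mu=\mu^-$ for a summand $\theta_i$ of $\theta$. Apply $\dagger$ to Lemma~\ref{lem.words}(ii). It shows that $\theta q_\mu=2q_\mu$ if $\mu$ is low, and that $\theta q_\mu$ is always a nonnegative combination of $q_\eta$ with $\eta$ low. For the form making the words orthonormal, $\theta$ is symmetric and the $\ell_\mu$ are dual to the $q_\mu$. Hence $\theta\ell_\eta=0$ if $\eta$ is not low, while for low $\eta$
$$\theta\ell_\eta=2\ell_\eta+\sum_{\mu\text{ not low}}m_{\eta\mu}\ell_\mu,\qquad m_{\eta\mu}\ge0.$$
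In particular $0=\gamma\theta\ell_\lambda=\ch\Theta L(\lambda)+\sum a_\mu\ch\Theta L(\mu)$. So $a_\mu=0$ for low $\mu$, and $\Theta L(\mu)=0$ for all $\mu\in\Lambda$ that are not low, including $\lambda$.

Put $L=L(\lambda^-)$ and $M=\Theta L$. This module is self-dual. Its composition factors are $L$ with multiplicity $2\gamma$, $L(\lambda)$ with multiplicity $\gamma$, and the other $L(\mu)$ with $\mu$ not low, with multiplicity $\gamma(m_{\lambda^-\mu}+a_\mu)$. By adjunction
\begin{equation}\label{eq.ext}
\Hom_G(M,L(\mu))=\Ext^1_G(M,L(\mu))=0\qquad(\mu\in\Lambda\text{ not low}).
\end{equation}
Now $M$ is a quotient of $\Theta\Delta(\lambda^-)$, which has a submodule $\Delta(\lambda)^{\oplus\gamma}$ with quotient $\Delta(\lambda^-)^{\oplus\gamma}$. So $\dim\Hom_G(\Theta\Delta(\lambda^-),L)=\gamma$ and $[\Theta\Delta(\lambda^-):L]=2\gamma=[M:L]$. It follows that the head of $M$ is $L^{\oplus\gamma}$, and so is its socle. If $L$ were a summand of $M$, then by \eqref{eq.ext} it would extend no composition factor of $M$. Then $M$ would equal its head, which is false. Hence $\soc M\subseteq\rad M$. The self-dual module $U=\rad M/\soc M$ has no factor $L$, and \eqref{eq.ext} gives
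$$\Hom_G(U,L(\mu))\cong\Ext^1_G(L,L(\mu))^{\oplus\gamma}\qquad(\mu\in\Lambda\text{ not low}).$$

Let $L(\mu)$ occur in the head of $U$. Then it occurs there at least $\gamma$ times, and either $\mu\succ\lambda^-$ or $d(\lambda^-,\mu)=1$. In the first case $\mu=\lambda$ by Lemma~\ref{lem.words}(iv), and $[U:L(\mu)]=\gamma$. In the second case $d(\lambda,\mu)=0$. For otherwise $\lambda$ and $\lambda^-$ would both occur in $q_\mu$, the two letters in which they differ would form an arc of the codiagram of $\mu$, and $\mu$ would be low. So $[\Delta(\lambda):L(\mu)]=0$ by \eqref{eq.a}, and $[U:L(\mu)]\le[\Theta\Delta(\lambda^-):L(\mu)]=\gamma$.

Thus no factor of the head of $U$ occurs in $\rad U$. Since $U$ is self-dual, its socle has the same factors as its head, so $U$ is semisimple. Consequently every factor $L(\mu)\ne L(\lambda)$ of $U$ has $d(\lambda,\mu)=0$. If $a_\mu>0$, then $L(\mu)$ occurs in $U$, and $d(\lambda,\mu)=1$ by \eqref{eq.a}. So all $a_\mu$ are zero.

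\smallskip
\emph{Case 2: all descents of $\lambda$ are exceptional.} In a word of $\lambda$ which admits a move, all letters other than the first and the last are then $\wedge$. Let $d(\lambda,\mu)=1$. A reversed arc of the codiagram of $\mu$ has a $\vee$ of $\lambda$ at its right end, so it ends at the last letter of a word. There is no letter under it, since the letters under an arc include a $\vee$. So $\mu$ arises from $\lambda$ by applying $w^+\mapsto w^-$ in some of the windows. We show $[\Delta(\lambda):L(\mu)]\le1$ by induction on the number of these windows.

Let $I_n$ be the highest of them, and take $\Theta$ for its descent. Then $\mu=\mu^-$, and $\mu^+$ has the same beads as $\lambda$ in and above $I_n$. By Proposition~\ref{prop.wall}(i), $\mu^+$ is the only term of largest size in $\ch\Theta L(\mu)$, so $[\Theta L(\mu):L(\mu^+)]=\gamma$. By exactness
$$\gamma\,[\Delta(\lambda):L(\mu)]\le[\Theta\Delta(\lambda):L(\mu^+)].$$
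Let $\kappa$ be $\lambda^-$ or a term of $\xi(\lambda)$. It has as many beads in and above $I_n$ as $\mu^+$, but with a smaller sum. So $\mu^+\not\le\kappa$. Hence the right-hand side equals $\gamma\,[\Delta(\lambda):L(\mu^+)]$, which is at most $\gamma$ by induction.
\end{proof}

\section{Ringel duality}\label{s.ringel}
For $1\le s\le\min(m,p)$ let $\Lambda(s)=\{\lambda\mid l(\lambda)\le s\le p-\lambda_1\}$, where $l(\lambda)$ is the number of parts. For these weights all positive integers below $\rho_s$ are beads, and the other beads lie in $I=[\rho_s,\rho_s+p-1]$. Each node has two consecutive rows in $I$. Call it \emph{single} if exactly one of them is a bead. Let $\lambda^\dagger$ be obtained by moving this bead to the other row on every single node. This is the order reversing involution of \cite[Sect~7]{LT}. By \cite[Prop~3.1(ii)]{LT}, $\mc C_{\Lambda(s)}$ is a highest weight category for $\preceq$. It is the direct sum of the categories $\mc C_\Lambda$, where $\Lambda$ runs over the intersections of $\Lambda(s)$ with the dot orbits of the affine Weyl group $W_p(D_s)$ of \cite{LT}. The second assertion below was conjectured in \cite[Rem~7.1]{LT}.

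\begin{thm}\label{thm.ringel}
There is a triangulated autoequivalence $R$ of $D^b(\mc C_{\Lambda(s)})$ with $R\Delta(\lambda)\cong\nabla(\lambda^\dagger)$ for all $\lambda\in\Lambda(s)$. For each $\Lambda$ as above, $\mc C_{\Lambda^\dagger}$ is the Ringel dual of $\mc C_\Lambda$.
\end{thm}
\begin{proof}
It suffices to treat the set $\Gamma\subseteq\Lambda(s)$ of weights with given numbers of beads on all nodes, node $0$ included. The single nodes fall into at most two families, according to their rows $n,n+1$ in $I$. Record their states $\sg_n,\sx_n$ as $\wedge,\vee$. List each family in order of distance from its $c_n$, one family after the other; a bead $c_n$ now gets no letter. This identifies $\Gamma$ with $\{\wedge,\vee\}^N$ for some $N$.

\emph{Step 1: shuffling functors.} Fix a family. The nodes that are not single and are nearer to $c_n$ than some member of the family have state $\sg_{n\pm1}$. So transports past them have $d=1$ in (T1). For the letters $j,j+1$ of the family, (T1) and (T2) give a functor $\Theta=\Phi^*\Phi$ on $\mc C_\Gamma$ acting as $\theta_j$. Here $\Phi$ sends $\Delta(\nu^\pm)$ to one and the same Weyl module, and kills the other $\Delta(\nu)$; likewise for $\nabla$. If $n$ is even, then $e=1$ in (T4). This gives a functor of the same kind for $j=0$, where now $\nu^+$ and $\nu^-$ differ only in the first letter of the family, which is $\vee$ in $\nu^+$. There are exact sequences
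$$0\to\Delta(\nu^+)\to\Theta\Delta(\nu^\pm)\to\Delta(\nu^-)\to0,\qquad0\to\nabla(\nu^-)\to\Theta\nabla(\nu^\pm)\to\nabla(\nu^+)\to0.$$
By adjunction, the Hom spaces containing these four maps are one-dimensional. So, up to scalars, the injections are the units for $\Delta(\nu^+)$ and $\nabla(\nu^-)$, and the surjections are the counits for $\Delta(\nu^-)$ and $\nabla(\nu^+)$.

As in \cite{Ri}, the complex of functors $C_j=({\rm id}\to\Theta)$ acts on $D^b(\mc C_\Gamma)$, with right adjoint $C_j'=(\Theta\to{\rm id})$. In both, $\Theta$ is in degree $0$. We get
\begin{equation}\label{eq.C}
C_j\Delta(\nu^+)=\Delta(\nu^-),\qquad C_j\nabla(\nu^-)=\nabla(\nu^+),\qquad C_jM=M[1]\ \text{ if }\Theta M=0,
\end{equation}
and $C_j'$ undoes each of these. Let $M$ be $\Delta(\nu^+)$, $\nabla(\nu^-)$ or a Weyl module killed by $\Theta$. The unit $M\to C_j'C_jM$ is a nonzero map between isomorphic objects with endomorphism ring $k$, so it is invertible. These objects generate $D^b(\mc C_\Gamma)$, and so do their images. Hence $C_j$ is an equivalence.

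If $n$ is odd, let $C_0$ be the exact self-adjoint functor given by (T1) and (T3). It reverses the first letter of the family on both Weyl and induced modules, and it is an equivalence by the same argument.

\emph{Step 2: reversing one letter.} If letter $i$ is the $j$-th of its family, put
$$H_i=C_{j-1}\cdots C_1C_0C_1\cdots C_{j-1}[1-j].$$
This carries the letter to the front of its family, reverses it, and carries it back. Each earlier letter of the family is equal to it on exactly one of the two passes, and then causes a shift. So \eqref{eq.C} gives
\begin{equation}\label{eq.H}
H_i\Delta(\nu)=\Delta(\sigma_i\nu)\ \text{ if letter $i$ is $\vee$},\qquad H_i\nabla(\nu)=\nabla(\sigma_i\nu)\ \text{ if letter $i$ is $\wedge$}.
\end{equation}

\emph{Step 3: reversing all letters.} For a word $\tau$ of length $N-i$, let $\mc D_\tau$ be the triangulated subcategory generated by the $\Delta(u\tau)$, $u\in\{\wedge,\vee\}^i$. The functors $H_1,\ldots,H_i$ and their inverses preserve $\mc D_\tau$. Its generators form an exceptional collection, so its inclusion has a right adjoint $\pi_\tau$. Moreover $\nabla_\tau(u):=\pi_\tau\nabla(u\tau)$ is the unique object $Z$ of $\mc D_\tau$ for which $\Hom^\bullet(\Delta(v\tau),Z)$ is $k$ in degree $0$ if $v=u$, and zero otherwise; see \cite{Bo}.

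In a sequence of moves, the last letter of a family that is ever changed goes from $\vee$ to $\wedge$. So $v{\vee}\tau\not\preceq u{\wedge}\tau$ for all $u,v$, and $\Hom^\bullet(\mc D_{\vee\tau},\mc D_{\wedge\tau})=0$. Hence $\nabla_{\wedge\tau}(u)=\nabla_\tau(u\wedge)$.

We claim that $H_i\cdots H_1\Delta(u\tau)=\nabla_\tau(u^\dagger)$. This is trivial for $i=0$. For the induction step write $u=u'x$ with $x$ a letter. We must compute $H_i\nabla_{x\tau}(v)$ for $v=u'^\dagger$. If $x=\vee$, then by \eqref{eq.H} $H_i$ maps $\mc D_{\vee\tau}$ onto $\mc D_{\wedge\tau}$ and matches the generators. So we get $\nabla_{\wedge\tau}(v)=\nabla_\tau(v\wedge)$. If $x=\wedge$, we use that $H_i$ commutes with $\pi_\tau$, and get
$$H_i\pi_\tau\nabla(v{\wedge}\tau)=\pi_\tau\nabla(v{\vee}\tau)=\nabla_\tau(v\vee).$$
This proves the claim. For $i=N$ it says that $R=H_N\cdots H_1$ sends $\Delta(\lambda)$ to $\nabla(\lambda^\dagger)$.

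Finally let $P(\lambda)$ be the projective cover of $L(\lambda)$ in $\mc C_\Gamma$. Then $RP(\lambda)$ is an indecomposable module with a good filtration, and $\Ext^1(RP(\lambda),\nabla(\mu))=\Ext^1(P(\lambda),\Delta(\mu^\dagger))=0$ for all $\mu\in\Gamma$. So it is tilting. Since $\dagger$ reverses $\preceq$, it is $T(\lambda^\dagger)$. Thus $R$ identifies the endomorphism algebras of $P=\bigoplus_{\lambda\in\Lambda}P(\lambda^\dagger)$ and $Q=\bigoplus_{\lambda\in\Lambda}T(\lambda)$. It also identifies their standard modules $\Hom(P,\Delta(\lambda^\dagger))$ and $\Hom(Q,\nabla(\lambda))$.
\end{proof}

\end{document}
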